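# Posterior Statistics Between the Mean and the Median: Theory and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which distributions of a posterior statistic can a signal induce? The answer is known for means and for quantiles. Kolotilin and Wolitzky (2024) ask whether a useful answer exists for the statistics in between. We give one. For every statistic defined by a monotone score, the feasible set is a union of monotone function intervals. Suppose the score also orders risk attitudes, as it does for means, quantiles, Huber means, and medians smoothed by log-concave noise. Then a distribution is feasible if and only if two scalar "inventory" equations have solutions that end at zero. For smooth, strictly intermediate statistics, we also characterize the extreme points of the feasible set. The results determine every seat-share curve that gerrymandering can produce under aggregate uncertainty and log-concave individual shocks.

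**JEL classification:** C61, D72, D82, D83

**Keywords:** Strassen's theorem, posterior statistics, monotone function intervals, extreme points, gerrymandering, Bayesian persuasion

## 1. Introduction

Many economic decisions depend on a belief through a single number. A receiver with quadratic loss acts on the posterior mean, and one with absolute loss acts on the posterior median. In these two cases it is known exactly what information can achieve. The distributions of posterior means are the mean-preserving contractions of the prior (Strassen 1965). The distributions of posterior quantiles form a monotone function interval, bounded by two truncations of the prior (Yang and Zentefis 2024).

Many statistics of interest are neither. Suppose a voter of type $x$ supports a party with probability $Q(x-a)$ when the aggregate shock is $a$. The strength of a district with type distribution $G$ is then the solution $a$ of
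$$\int Q(x-a)\,G(dx)=\tfrac12 .$$
With normal or logistic $Q$, this statistic approaches the median when individual shocks are small and the mean when they are large. Yang and Zentefis leave other statistics and loss functions open. Kolotilin and Wolitzky (2024) pose two specific questions: which seat distributions are attainable in this model, and whether intermediate statistics have any useful analog of Strassen's theorem.

This paper answers both questions. We first show that feasibility splits into two one-sided problems (Theorem 1). If one signal makes the statistic stochastically larger than a target distribution and another makes it smaller, then a third attains the target exactly.

Our main result (Theorem 2) solves each one-sided problem. Build the posteriors in increasing order of their target values, while a pointer moves upward through the states. States that the pointer skips go into an inventory. Each posterior mixes the state at the pointer with the state most recently stored. This gives one scalar equation for the size of the inventory, and the target can be reached exactly when the inventory can end at zero. The theorem holds for every prior and every target distribution on a compact interval. It yields the mean-preserving-contraction condition for the mean and the two truncations for a quantile.

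We then describe the shape of the feasible set for smooth statistics. Its upper frontier consists of the distributions induced by single-dipped signals (Theorem 3). In the strictly intermediate case, its extreme points come from signals that are single-peaked below a cutoff and single-dipped above it (Theorem 4). The linear inequalities needed to describe the set then form families of arbitrarily high dimension (Proposition 2). This explains why our test is nonlinear, although the two classical tests are linear.

**Related Literature.** The quantile characterization of Yang and Zentefis (2024) has a discrete antecedent in Benoît and Dubra (2011) and a second proof in Kolotilin and Wolitzky (2024). For general decision problems, Strassen's support-function criterion describes feasibility by one inequality for each continuous function of the state. Doval and Eilat (2023) study this approach in finite problems. Kleiner, Moldovanu, and Strack (2021) and Arieli et al. (2023) find the extreme points for the mean.

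Kolotilin, Corrao, and Wolitzky (2025) and Kolotilin and Wolitzky (2023) study *optimal* signals for smooth intermediate statistics when the sender prefers higher actions. The notion of single-dippedness, our smoothness and curvature condition, and the idea of exchanging two extreme states for a moderate one come from their work. The "only if" half of Theorem 3 is close to their optimality theorem. Our subject is the whole feasible set.

Our construction is a nonlinear version of the shadow and the left-curtain coupling of Beiglböck and Juillet (2016). For the mean, Henry-Labordère and Touzi (2016) describe that coupling by differential equations, Hobson and Norgilas (2019) index it by quantiles, and Nutz and Stebegg (2018) treat one-sided constraints. In those papers feasibility is known in advance, and the constraints of different posteriors add up to a single constraint on a mean. Neither is true here. Lemma A.2 replaces this additivity and extends the uniqueness theorem of Beiglböck and Juillet.

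**Outline.** Section 2 characterizes the feasible distributions. Section 3 studies the frontier and the extreme points. Section 4 gives applications, and Section 5 concludes. Proofs are in the Appendix.

## 2. Distributions of Posterior Statistics

### 2.1 Notation

States $x$ and actions $a$ lie in $[0,1]$, and $F$ is the prior. We identify distributions with their CDFs and write $\succeq$ for first-order stochastic dominance. The set $\mathcal I(H_1,H_2):=\{H:H_1\le H\le H_2\}$ is a *monotone function interval*.

A *score* is a pair of bounded functions $u^-\le u^+$ of $(a,x)$, both nonincreasing in $a$ and nondecreasing in $x$. We require that $u^+$ be upper semicontinuous, that $u^-$ be lower semicontinuous, and that $u^-(a,a)\le0\le u^+(a,a)$. An action $a$ is a *statistic* of a belief $G$ if
$$\int u^-(a,x)\,G(dx)\le 0\le\int u^+(a,x)\,G(dx).\tag{1}$$
This is the first-order condition of a decision maker whose marginal utility is the score. When $u^-=u^+=:u$, we call the score *continuous*.

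The mean has $u=x-a$. The $\tau$-quantile has $u^+=\tau-\mathbf 1\{x<a\}$ and $u^-=\tau-\mathbf 1\{x\le a\}$. A differentiable convex loss $L(x-a)$, minimized at zero, has $u=L'(x-a)$.

An *outcome* is a joint distribution $\pi(da,dx)=H(da)G_a(dx)$ whose state marginal is $F$. It is *obedient* if $G_a$ satisfies (1) for $H$-almost every $a$. Let $\mathcal H$ be the set of action marginals of obedient outcomes. Merging posteriors that lead to the same action preserves (1). Hence $\mathcal H$ is the set of distributions of the statistic induced by some signal and some selection rule.

An outcome is *upper obedient* if the right inequality in (1) holds almost surely, and its action marginal is then *upper feasible*. The left inequality defines *lower* obedience and feasibility. The *mirror problem* replaces $x$ and $a$ by $1-x$ and $1-a$, and $u^\pm(a,x)$ by $-u^\mp(1-a,1-x)$. It interchanges upper and lower feasibility.

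### 2.2 Reduction to One-Sided Problems

**Theorem 1 (Interval Structure).** *For any score and any prior, the following are equivalent:*

1. $H\in\mathcal H$.
2. *$H$ is both upper feasible and lower feasible.*
3. *$H\in\mathcal I(H_1,H_2)$ for some $H_1,H_2\in\mathcal H$.*

The two halves of condition 2 may be met by different outcomes. To see why this suffices, attach a multiplier to each action's constraint. Actions with positive multipliers call for high states, and actions with negative multipliers call for low states, so the two groups never compete. The minimax theorem then delivers one outcome that satisfies both halves.

### 2.3 Characterization of the Distributions of Posterior Statistics

It remains to decide upper feasibility. We use the following condition, in which $u$ stands for $u^+$. For all $a\le b$ and all $x_1\le x_2\le x_3$ with $u(a,x_1)<0\le u(a,x_3)$,
$$[u(b,x_2)-u(b,x_1)]\,[u(a,x_3)-u(a,x_2)]\le[u(a,x_2)-u(a,x_1)]\,[u(b,x_3)-u(b,x_2)].\tag{2}$$
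In words, if $u(a,\cdot)$ is indifferent between $x_2$ and a lottery on $\{x_1,x_3\}$, then $u(b,\cdot)$ weakly prefers the lottery. A score is *ordered* if both it and its mirror satisfy (2).

Quantile scores are ordered, since the left side of (2) vanishes. So is $\psi(x-a)$ whenever $\psi$ is the integral from zero of a log-concave function. Indeed, $\psi'(s-b)\psi'(t-a)\le\psi'(s-a)\psi'(t-b)$ for $s\le t$, and integration gives (2). This covers the mean, Huber means, and the voting model with log-concave shocks.

A score is *regular* if it is twice continuously differentiable, $\partial_xu>0>\partial_au$, and $\partial_a\partial_xu/\partial_xu$ is nondecreasing in $x$. It is *strictly regular* if this ratio is strictly increasing in $x$. Regular scores are ordered, by the same integration. The mean is regular, and the normal and logistic voting models are strictly regular.

We label states by *ranks* $y\ge0$. Let $\xi(y):=\inf\{x:F(x)>y\}$ for $y<1$, and let $\xi(y):=1$ for $y\ge1$. Ranks above one are a fictitious reserve of the highest state.

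**Finitely Many Actions.** Take actions $a_1\le\dots\le a_n$ with positive weights $h_k$ summing to one. A *slab* of a set is its intersection with an interval. Start from $R_0=[0,\infty)$. At step $k$, let $B_k$ be the lowest slab of $R_{k-1}$ that has Lebesgue measure $h_k$ and satisfies
$$\int_{B_k}u^+(a_k,\xi(y))\,dy\ge0,$$
and set $R_k=R_{k-1}\setminus B_k$. Such a slab exists, because the integral varies continuously as the slab slides and is nonnegative in the reserve. The list *passes the slab test* if the reserve is never used.

**Proposition 1 (Slab Test).** *Under (2), $\sum_kh_k\delta_{a_k}$ is upper feasible if and only if it passes the slab test. Conversely, suppose a continuous score is strictly increasing in $x$ and violates (2). Then, for some prior, a two-point distribution in $\mathcal H$ fails the test.*

**Arbitrary Distributions.** Given $H$, let $\alpha(p):=\inf\{a:H(a)>p\}$. For each $p\in[0,1)$ we form a posterior, called *pool* $p$, with target action $\alpha(p)$.

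An *inventory path* is a bounded, right-continuous function $S:[0,1)\to[0,\infty)$ such that $r(p):=p+S(p)$ is nondecreasing. Set $S(p)=0$ for $p<0$. Here $r(p)$ is the pointer, and $S(p)$ is the mass of ranks it has passed that are still unused. Define
$$\sigma(p):=\sup\{q<p:S(q)<S(p)\},\qquad \ell(p):=\sigma(p)+S(p),\qquad\gamma(p):=\max\{-S'(p),0\},$$
with $\sigma(p):=p$ when $S(p)=0$. Thus $\ell(p)$ is the rank on top of the inventory, $\sigma(p)$ is the time it was stored, and $\gamma(p)\in[0,1]$ is the rate of withdrawal. Pool $p$ is
$$G^p:=\gamma(p)\,\delta_{\xi(\ell(p))}+(1-\gamma(p))\,\delta_{\xi(r(p))}.$$

For a continuous score, the *inventory equation* requires that, for almost every $p$,
$$\gamma(p)\,u\big(\alpha(p),\xi(\ell(p))\big)+(1-\gamma(p))\,u\big(\alpha(p),\xi(r(p))\big)\ \ge\ 0,\quad\text{with equality if }S(p)>0.\tag{3}$$
For a general score, the left side must be nonnegative when evaluated with $u^+$. If $S(p)>0$, it must also be nonpositive when evaluated with $u^-$. A solution *clears* if $S(p)\to0$ as $p\to1$.

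**Theorem 2 (Distributions of Posterior Statistics).** *Suppose the score satisfies (2). For every $F$ and $H$, the inventory equation has a solution, and the following are equivalent:*

1. *$H$ is upper feasible.*
2. *For every $n$, the actions $\alpha(0),\alpha(1/n),\dots,\alpha(1-1/n)$, with equal weights, pass the slab test.*
3. *Some solution of the inventory equation clears.*

*If the score is regular and $F$ is atomless, these are also equivalent to:*

4. *Every solution of the inventory equation clears.*

*Consequently, for an ordered score, $H\in\mathcal H$ if and only if the inventory equation and its mirror each have a solution that clears.*

The proof has three steps. An exchange argument shows that giving the lowest action its slab never harms a higher action. As the slabs become thin, they converge to a solution of (3). Finally, for a regular score, a solution that reaches the reserve identifies a group of pools whose targets cannot be met with lower states.

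**Remark 1 (Solving the Equation).** Suppose the score is regular, $F$ is atomless with full support, and $H$ has no atom at one. Then every solution stays above the barrier $\beta(p):=\max\{F(\alpha(p))-p,0\}$. Wherever $S>\beta$, it is locally Lipschitz and satisfies
$$S'=-\frac{u(\alpha,\xi(r))}{u(\alpha,\xi(r))-u(\alpha,\xi(\ell))}\quad\text{almost everywhere.}$$
The inventory therefore rises only when the barrier pushes it. By condition 4, one solves (3) forward and reads the answer from the terminal value.

**Remark 2 (The Two Classical Cases).** Let $F$ be atomless with full support. For the $\tau$-quantile, a solution is
$$S(p)=\max_{0\le q\le p}\,[F(\alpha(q))-q-\tau(p-q)]_+ .$$
It clears exactly when $F(\alpha(q))\le\tau+(1-\tau)q$ for all $q$, that is, when $H\ge(F-\tau)/(1-\tau)$. The mirror gives $H\le F/\tau$. These are the bounds of Yang and Zentefis.

For the mean, the equalities in (3) can be added across pools. If a group of pools uses an interval of ranks that reaches the reserve, the sum violates one of the inequalities $\int_p^1\alpha\le\int_p^1\xi$. These inequalities and their mirror images say that $H$ is a mean-preserving contraction of $F$.

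## 3. Extreme Points of the Feasible Set

### 3.1 The Frontier

Let $I_a$ be the interior of the convex hull of $\operatorname{supp}G_a$. An outcome is *single-dipped* if $G_b(I_a)=0$ for all $a<b$ in some set of $H$-measure one. It is *single-peaked* if instead $G_a(I_b)=0$. Thus, when two posteriors are nested, a single-dipped outcome assigns the higher action to the outer one.

Let $\mathcal D$ and $\mathcal P$ be the sets of action marginals of obedient outcomes that are single-dipped and single-peaked, respectively.

**Theorem 3 (Frontier).** *Suppose the score is regular. A distribution in $\mathcal H$ is dominated by no other distribution in $\mathcal H$ if and only if it belongs to $\mathcal D$. Moreover,*
$$\mathcal H=\bigcup_{H_1\in\mathcal D,\ H_2\in\mathcal P}\mathcal I(H_1,H_2).$$
*If the score is strictly regular, each $H\in\mathcal D$ is induced by exactly one obedient outcome.*

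For a quantile, a single interval covers $\mathcal H$. For the mean, every nonempty interval in the union is a point. Theorem 3 describes the cases between these two.

### 3.2 Characterization of the Extreme Points

**Theorem 4 (Extreme Points of $\mathcal H$).** *Suppose the score is strictly regular and $F$ is atomless. Then $H$ is an extreme point of $\mathcal H$ if and only if it is the action marginal of an outcome $\pi$ such that:*

1. *For some $c\in[0,1]$, the restriction of $\pi$ to $\{x\le c\}$ is obedient and single-peaked, and its restriction to $\{x>c\}$ is obedient and single-dipped.*
2. *For each atom $a$ of $H$, $\pi(\{a\}\mid x)\in\{0,1\}$ for $F$-almost every $x$.*

*In that case, $\pi$ is the only obedient outcome that induces $H$.*

For necessity, solve both inventory equations. The first determines a top group of actions that have no slack in their upper constraints. The second determines a bottom group with no slack in their lower constraints. If two distinct actions lie outside both groups, Theorem 1 lets us move probability between them in either direction. For sufficiency, condition 1 makes the outcome unique, and condition 2 prevents reweighting it.

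For the mean, an extreme point reveals the state outside a family of disjoint intervals and uses at most two actions in each interval. This property fails for every strictly regular score. Pool an interval of states, then a ring around it, then another ring, with increasing actions. By Theorem 4, the result is extreme for any number of rings.

These examples also show why the test in Theorem 2 is nonlinear. Fix actions $a_1<\dots<a_n$, and let $P$ be the set of weight vectors $h$ with $\sum_kh_k\delta_{a_k}\in\mathcal H$. Consider nonconstant linear inequalities on the hyperplane $\sum_kh_k=1$, up to positive scale. Their unit normals form a sphere of dimension $n-2$. Call an inequality that is valid on $P$ *indispensable* if, at some strictly positive $h\in P$, it is the only valid inequality that binds.

**Proposition 2 (Dimension of Linear Tests).** *Suppose the score is strictly regular and $F$ is atomless with full support. For every $n\ge3$, there are $n$ actions for which the normals of the indispensable inequalities contain a nonempty open subset of the sphere.*

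For means and quantiles, inequalities indexed by one threshold suffice, whatever the number of actions.

## 4. Economic Applications

**Limits of Gerrymandering.** We use the model of Kolotilin and Wolitzky (2023). Voter types have an atomless distribution $F$. At aggregate shock $\rho$, a share $Q(x-\rho)$ of type-$x$ voters supports the designer's party. Assume $Q(0)=1/2$ and that $Q$ has a positive, continuously differentiable, strictly log-concave density.

A map splits $F$ into districts. The party wins a district when $\rho$ is at most the district's statistic for the strictly regular score $Q(x-a)-1/2$. If these statistics have distribution $H$, the party's *seat curve* is $s(\rho)=1-H(\rho^-)$. We merge districts of equal strength.

**Corollary 1 (Attainable Seat Curves).**

1. *Some map gives the party at least $s(\rho)$ at every shock if and only if the inventory equation clears. Some map gives exactly $s$ if and only if the mirror equation also clears.*
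2. *Every seat curve that lies between two attainable curves is attainable.*
3. *A map is single-dipped if and only if no other map does weakly better at every shock and strictly better at some shock.*

Part 1 answers the seat-share question of Kolotilin and Wolitzky (2024) for this model. Part 3 shows that single-dippedness is the only restriction implied by efficiency for the party.

**Persuasion with General Loss Functions.** Suppose the receiver's marginal utility is a strictly regular score and $F$ is atomless. The sender has a bounded, upper semicontinuous payoff $v(a)$, which need not be monotone. The sender maximizes $\int v\,dH$ over $\mathcal H$. Obedience is a closed linear condition, so $\mathcal H$ is compact and convex, and the maximum is attained at an extreme point.

**Corollary 2 (Optimal Signals).** *Some optimal signal reveals whether the state exceeds a cutoff, is single-peaked below the cutoff, and is single-dipped above it.*

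**Apparent Misconfidence.** Individuals report the bin $[z_{k-1},z_k]$ that contains their estimate of their own ability, where $0=z_0<\dots<z_K=1$. An estimate on a boundary may be reported in either bin. Benoît and Dubra (2011) ask which report shares $\theta_k$ are consistent with Bayesian updating when the estimate is a mean or a quantile. Our results cover any continuous ordered score.

**Corollary 3 (Rationalizable Reports).** *The shares $(\theta_k)$ arise from some signal if and only if $\sum_k\theta_k\delta_{z_{k-1}}$ passes the slab test and $\sum_k\theta_k\delta_{z_k}$ passes the mirror test.*

## 5. Conclusion

The characterizations of posterior means and posterior quantiles are two cases of one inventory equation. The same equation covers the ordered statistics between them. For smooth statistics it determines the frontier of the feasible set and, under strict regularity, its extreme points.

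Some limits remain. The state is one-dimensional and bounded. Theorem 1 holds for every monotone score, but the explicit test needs condition (2), and Proposition 1 shows that the slab test fails without it. Expectiles other than the mean are not ordered and call for a different construction. Statistics that have no score, such as the variance, are outside the analysis.

## Appendix

We apply the terms obedient and single-dipped to finite measures on $[0,1]^2$, and we use $\succeq$ for measures of equal mass. The mass of $\mu$ is $|\mu|$. If $\mu\succeq\mu'$, the quantile coupling turns $\mu'$ into $\mu$ by moving mass upward. Raising states or lowering actions preserves upper obedience. In particular, any distribution dominated by an upper feasible one is upper feasible.

### A.1 Proof of Theorem 1

Clearly 1 implies 3. The preceding observation and its mirror show that 3 implies 2.

Assume 2, and let $\pi^+$ and $\pi^-$ be upper and lower obedient outcomes with action marginal $H$. Let $\Pi$ be the compact convex set of couplings of $H$ and $F$. For continuous functions $q_1,q_2\ge0$, put
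$$\mathcal L(\pi;q_1,q_2):=\int\big[q_1(a)u^+(a,x)-q_2(a)u^-(a,x)\big]\,d\pi .$$

Fix $q_1,q_2$, and let $q=q_1-q_2$ and $E=\{a:q(a)>0\}$. Split $F$ into its top part, of mass $H(E)$, and its remaining bottom part. The top part dominates every submeasure of $F$ with the same mass. We can therefore raise the states of $\pi^+|_{\{a\in E\}}$ until their marginal is the top part. Likewise, we can lower the states of $\pi^-|_{\{a\notin E\}}$ until their marginal is the bottom part.

The sum of the two resulting measures is some $\pi\in\Pi$. Since $u^-\le u^+$,
$$\mathcal L(\pi;q_1,q_2)\ge\int_{\{a\in E\}}q\,u^+\,d\pi+\int_{\{a\notin E\}}q\,u^-\,d\pi\ge0 .$$

The function $\mathcal L$ is affine and upper semicontinuous in $\pi$, and linear and continuous in $(q_1,q_2)$. By Sion's (1958) minimax theorem, a single $\pi\in\Pi$ has $\mathcal L\ge0$ for all $q_1,q_2$. Setting each function to zero in turn gives the two inequalities in (1) almost surely. ∎

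### A.2 Proof of Proposition 1

If the list passes, the slabs define an upper obedient outcome.

Conversely, write $u_j(y)=u^+(a_j,\xi(y))$. Upper feasibility gives measures $\mu_j$ of mass $h_j$ that sum to Lebesgue measure on $[0,1]$ and have $\int u_j\,d\mu_j\ge0$. Suppose that $\mu_j$ is already Lebesgue measure on $B_j$ for all $j<k$. We replace $\mu_k$ by Lebesgue measure on $B_k$ without lowering $\int u_j\,d\mu_j$ for any $j>k$.

The top slab of $R_{k-1}\cap[0,1]$ with measure $h_k$ dominates $\mu_k$, so its integral is nonnegative. Hence $B_k\subseteq[0,1]$. Split $\mu_k=\mu^-+\mu^0+\mu^+$ into its parts below, on, and above $B_k$. The later actions hold $\kappa:=\sum_{j>k}\mu_j|_{B_k}$, and $|\kappa|=|\mu^-|+|\mu^+|$. They must give up $\kappa$ in return for $\mu^-+\mu^+$. If $\mu^-=0$, this only raises their states.

Suppose $\mu^-\ne0$. Then $B_k$ is not the bottom slab of $R_{k-1}$, so by minimality $\int_{B_k}u_k=0$. It follows that
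$$\int u_k\,d\kappa\le\int u_k\,d(\mu^-+\mu^+).\tag{A.1}$$
Minimality also gives $u_k<0$ almost everywhere on the part of $R_{k-1}$ below $B_k$. Above $B_k$, we have $u_k\ge0$.

Let $\hat\mu^\pm=\mu^\pm/|\mu^\pm|$. If $\mu^+=0$, let $\hat\mu^+$ be a point mass at any rank above $B_k$. Put $v_j^\pm=\int u_j\,d\hat\mu^\pm$, so that $v_k^-<0\le v_k^+$. For $y\in B_k$, define
$$\theta_0(y):=\frac{u_k(y)-v_k^-}{v_k^+-v_k^-}\in[0,1].$$
Integrate (2), drawing the low rank from $\hat\mu^-$ and the high rank independently from $\hat\mu^+$. This gives
$$(1-\theta_0(y))\,v_j^-+\theta_0(y)\,v_j^+\ge u_j(y)\qquad\text{for all }j>k.$$

By (A.1), $\int\theta_0\,d\kappa\le|\mu^+|$. Choose $\theta$ with $\theta_0\le\theta\le1$ and $\int\theta\,d\kappa=|\mu^+|$. Replace each rank $y\in B_k$ held by a later action with the lottery $(1-\theta(y))\hat\mu^-+\theta(y)\hat\mu^+$. This distributes exactly $\mu^-+\mu^+$. It lowers no later integral, because $v_j^+\ge v_j^-$. By induction, the list passes.

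For the last claim, suppose (2) fails at $a<b$ and $x_1<x_2<x_3$. By continuity, we may take $x_1<a<x_3$, $b<1$, and $x_2\notin\{a,b\}$. Let $\mu$ be the belief on $\{x_1,x_3\}$ with statistic $a$. Let $\nu$ be the belief with statistic $b$ supported on $\{x_2,1\}$ if $x_2<b$, and on $\{x_1,x_2\}$ otherwise. For the prior $F=\varepsilon\mu+(1-\varepsilon)\nu$, the distribution $\varepsilon\delta_a+(1-\varepsilon)\delta_b$ is in $\mathcal H$.

For small $\varepsilon$, the first slab has statistic $a$. It mixes $x_2$ with $x_1$ if $x_2>a$, and with $x_3$ otherwise. It thus differs from $\varepsilon\mu$ by a positive multiple of $\delta_{x_2}-\lambda$, where $\lambda$ is the lottery on $\{x_1,x_3\}$ that $u(a,\cdot)$ values equally with $x_2$. Since (2) fails, $u(b,\cdot)$ strictly prefers $x_2$ to $\lambda$. The remaining states therefore have a negative integral for $b$, and the test fails. ∎

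### A.3 Two Lemmas

Pool $p$ *uses* the ranks $\ell(p)$ and $r(p)$ with weights $\gamma(p)$ and $1-\gamma(p)$.

**Lemma A.1.** *Every inventory path has the following properties.*

(a) *For $y\ge0$, the mass of ranks in $[0,y]$ used by pools in $[0,t]$ is*
$$\sup_{p\le t}\,\big[p-(r(p)-y)_+\big].\tag{A.2}$$
*In particular, the measure of used ranks is at most Lebesgue measure.*

(b) *If $p<p'$, neither $\ell(p')$ nor $r(p')$ lies in $(\ell(p),r(p))$.*

(c) *The pools in $(\sigma(p),p]$ use exactly the ranks in $[\ell(p),r(p)]$. If $S(p)=0$, the pools before $p$ use exactly $[0,p]$. If $S$ clears, all pools together use exactly $[0,1]$.*

(d) *For a regular score, any measurable set of pools on which (3) holds with equality generates an obedient, single-dipped measure.*

*Proof.* (a) Expression (A.2) equals $y-m(t)$, where $m(t):=\inf_{p\le t}\max\{S(p),y-p\}$. Since $S$ falls at rate at most one, $m$ is nonincreasing and Lipschitz, with $m(0)=y$. It suffices to show that, for almost every $p$, the weight pool $p$ puts on $[0,y]$ is $-m'(p)$.

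Let $t_y=\inf\{p:r(p)>y\}$. For $p<t_y$, we have $m(p)=y-p$ and $\ell(p)\le r(p)\le y$, as required. Now take $p>t_y$ at which $S$ and $m$ are differentiable. Then $r(p)>y$, and $m\le S$ near $p$.

- Suppose $m(p)<S(p)$. Then $m'(p)=0$. Some $q<p$ has $S(q)<S(p)$ and $y-q<S(p)$, so $\ell(p)\ge q+S(p)>y$. The weight is zero.
- Suppose $m(p)=S(p)$. Then $S'(p)=m'(p)$, so $\gamma(p)=-m'(p)$. If $S(p)=0$, this number and the weight are both zero. Otherwise, every $q<p$ with $S(q)<S(p)$ has $y-q\ge S(p)$. Hence $\ell(p)\le y$, and the weight is $\gamma(p)$.

The last assertion holds because (A.2) vanishes at $y=0$ and is 1-Lipschitz in $y$.

(b) We have $r(p')\ge r(p)$, which settles the case $S(p')=0$. Let $S(p')>0$. If $\sigma(p')>p$, some $q\in(p,p')$ has $S(q)<S(p')$, and so $\ell(p')\ge r(q)\ge r(p)$. If $\sigma(p')\le p$, right-continuity gives $S(p)\ge S(p')$. Then $\sigma(p)\ge\sigma(p')$, and so $\ell(p)\ge\ell(p')$.

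(c) By the last case of (b), the pools in $(\sigma(p),p]$ use only ranks in $[\ell(p),r(p)]$. These two intervals have equal length, so (a) shows that the ranks are exhausted. The other two claims follow in the same way.

(d) Each such pool is either $\delta_{\alpha(p)}$ or satisfies $\xi(\ell(p))<\alpha(p)<\xi(r(p))$. Merge the pools with the same action $a$. Then $I_a$ is contained in the union of their intervals $(\xi(\ell(p)),\xi(r(p)))$. By (b), no pool with a higher action charges this union. ∎

**Lemma A.2 (Rigidity).** *Suppose the score is regular. Let $\pi$ be obedient and single-dipped, with action marginal $\eta$ and state marginal $\nu$. Let $\pi'$ be upper obedient, with action marginal $\eta$ and state marginal $\nu'\preceq\nu$. Then $\nu'=\nu$, and $\pi'$ is obedient. If the score is strictly regular, then $\pi'=\pi$.*

*Proof.* It suffices to treat $\nu'=\nu$. Otherwise, raising the states of $\pi'$ to $\nu$ would give an upper obedient measure with a strictly positive total score, contradicting that case.

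Dividing $u(a,\cdot)$ by $\partial_xu(a,0)$ does not affect obedience, and this proof does not use the sign of $\partial_au$. We may thus assume that $g:=\partial_a\partial_xu/\partial_xu$ satisfies $g(a,0)=0$. Each $g(a,\cdot)$ is then the distribution function of a positive measure, with mass at most some constant $M$.

Let $G_a$ and $G'_a$ be the conditional distributions under $\pi$ and $\pi'$. Define
$$e(a):=\int u(a,x)\,G'_a(dx)\ge0,\qquad\Delta^z_t:=\int_{[z,t]}(G'_a-G_a)\,\eta(da),$$
$$D^z_t(y):=\int\big(u(t,x)-u(t,y)\big)_+\,\Delta^z_t(dx).$$
Each $\Delta_t^z$ has total mass zero. We have
$$u(t,x)=u(a,x)+\int_a^t\partial_au(s,x)\,ds,\qquad\partial_au(s,x)=\partial_au(s,0)+\int\big(u(s,x)-u(s,y)\big)_+\,g(s,dy).$$
Fubini's theorem therefore gives
$$D^z_t(0)=\int_{[z,t]}e\,d\eta+\int_0^t\!\!\int D^z_s(y)\,g(s,dy)\,ds.\tag{A.3}$$

Discard a null set of actions, so that obedience and single-dippedness of $\pi$ hold at all remaining ones. Let $O_t:=\bigcup_{a\le t}I_a$. This open set grows with $t$, and $G_b(O_t)=0$ for $b>t$.

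Every action has either $G_a=\delta_a$ or $a\in I_a$. Hence, for $z\notin O_t$ and $a\le t$, the measure $G_a$ is carried by $[0,z]$ if $a<z$, and by $[z,1]$ if $a\ge z$. We claim that
$$D^z_t(y)\ge\inf_{z'\notin O_t}D^{z'}_t(0)\qquad\text{for all }z\notin O_t\text{ and all }y.\tag{A.4}$$
There are three cases.

- If $y\le z$, dropping the positive part leaves the integrals against $G_a$ unchanged and weakly lowers those against $G'_a$. So $D^z_t(y)\ge D^z_t(0)$.
- If $y>z$ and $y\notin O_t$, the actions below $y$ contribute nonnegatively, because their $G_a$ are carried by $[0,y]$. So $D^z_t(y)\ge D^y_t(y)\ge D^y_t(0)$.
- If $y>z$ lies in a component $(y_1,y_2)$ of $O_t$, then under $\pi$ only actions in $[z,t]$ charge that component. They exhaust $\nu$ there, so $\Delta^z_t\le0$ on $(y_1,y_2)$. Thus $D^z_t(y)$ is concave in $u(t,y)$ on $[y_1,y_2]$. It is at least the smaller endpoint value, and the first two cases apply to the endpoints.

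Let $C$ bound all $|D^z_t(y)|$. We show by induction on $j$ that
$$D^z_t(y)\ge-C\,(Mt)^j/j!\qquad\text{for all }t,\ y,\text{ and }z\notin O_t.$$
This is clear for $j=0$. If $z\notin O_t$, then $z\notin O_s$ for $s\le t$. So the bound for $j$ and (A.3) give the bound for $j+1$ at $y=0$, and (A.4) extends it to all $y$. Letting $j\to\infty$ yields $D^z_t\ge0$ whenever $z\notin O_t$.

Now take $z=0$ and $t=1$ in (A.3). The left side is zero, since $\Delta^0_1=\nu'-\nu=0$. Both terms on the right are nonnegative, so both vanish. Hence $e=0$ almost everywhere, and $\pi'$ is obedient.

If the score is strictly regular, $g(s,dy)$ has full support. Since $D^0_s$ is continuous, it vanishes identically for almost every $s$, and hence $\Delta^0_s=0$. Right-continuity in $s$ extends this to all $s$. Thus $\pi'=\pi$. ∎

### A.4 Proof of Theorem 2

*Existence.* Run the slab procedure on the list in condition 2, using the reserve if necessary. Let $r_k$ be the essential supremum of $B_k$, and let $r_0=0$. By induction, $r_k\le1+k/n$.

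The sequence $r_k$ is increasing. Otherwise some $B_k$ would lie below $B_{k-1}$. Since $a_{k-1}\le a_k$, it would then have been an admissible lower slab at step $k-1$.

After step $k$, all ranks between $\inf B_k$ and $r_k$ are used, and none above $r_k$ are. So the mass $\Gamma_k(y)$ of used ranks in $[0,y]$ satisfies
$$\Gamma_k(y)=\max\Big\{\Gamma_{k-1}(y),\ \tfrac kn-(r_k-y)_+\Big\}=\max_{0\le j\le k}\Big[\tfrac jn-(r_j-y)_+\Big].\tag{A.5}$$

By Helly's theorem, along a subsequence the functions $p\mapsto r_{\lfloor np\rfloor}$ converge to a nondecreasing, right-continuous $r$ at its continuity points in $(0,1)$. Since $r_k\ge k/n$, the function $S(p)=r(p)-p$ is an inventory path.

Let $\lambda_n$ be the joint law of a uniform $p$ and a rank $y$, where $y$ is uniform on $B_k$ when $p\in[(k-1)/n,k/n)$. Let $\lambda$ be the joint law of pools and ranks generated by $S$. The expression $p-(r(p)-y)_+$ and its discrete versions rise at rate at most one in $p$. Their suprema are therefore uniformly approximated on fine finite grids of continuity points. Thus (A.5) converges to (A.2), and $\lambda_n\to\lambda$ weakly.

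The functions $\alpha$ and $\xi$ have countably many discontinuities, and both marginals of $\lambda$ are atomless. Hence the law of $(p,\alpha(\lfloor np\rfloor/n),\xi(y))$ under $\lambda_n$ converges to the law of $(p,\alpha(p),\xi(y))$ under $\lambda$. For continuous $f\ge0$, the integral of $f(p)u^+$ is nonnegative for every $n$. By upper semicontinuity it is nonnegative in the limit. This proves the inequality for $u^+$.

Now suppose $S$ is positive and continuous at $p_0$. For large $n$, we have $r_k>k/n$ for all $k/n$ in a fixed neighborhood of $p_0$. Unused ranks then remain below $B_k$, so its $u^+$ integral is zero and its $u^-$ integral is nonpositive. Use lower semicontinuity, with $f$ supported in this neighborhood. This proves the inequality for $u^-$ almost everywhere on $\{S>0\}$. So $S$ is a solution.

*Equivalence of 1, 2, and 3.* Each list in condition 2 is dominated by $H$, so 1 implies 2 by Proposition 1. Under 2, the solution just constructed has $r\le1$, so it clears. Under 3, Lemma A.1(c) gives $\int_0^1G^p\,dp=F$, so the pools form an upper obedient outcome.

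*Condition 4.* Since solutions exist, 4 implies 3. Suppose that 1 holds and some solution fails to clear. Then $r(p)>1$ for all $p$ near one.

The action $1$ is upper obedient only at the belief $\delta_1$. As $F$ is atomless, $H$ has no atom at one. Thus, for $p$ near one, $\alpha(p)<1=\xi(r(p))$ and $S(p)>0$. Equality in (3) forces $\gamma(p)>0$ for almost every such $p$. Fix one. Then $S'(p)<0$, so $\sigma(p)<p$.

The path is positive on $(\sigma(p),p]$. By Lemma A.1, these pools generate an obedient, single-dipped measure that uses exactly the ranks in $[\ell(p),r(p)]$. Since $r(p)>1$, its state marginal $\nu$ has an atom at one and dominates every submeasure of $F$ of the same mass. Its action marginal is some $\eta\le H$.

Take an upper obedient outcome $H(da)G'_a(dx)$, and apply Lemma A.2 to $\pi'=\eta(da)G'_a(dx)$. We obtain $\nu=\nu'\le F$. This is impossible, because $F$ is atomless.

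The final assertion of the theorem follows from Theorem 1. ∎

*Proof of Remark 1.* Inequality (3) forces $\xi(r)\ge\alpha$. So $S\ge\beta$ almost everywhere, and hence everywhere by right-continuity.

Suppose $S(p_0)>\beta(p_0)$. Choose $\delta>0$ such that $S(p)>0$ and $F(\alpha(p))<r(p_0)-\delta$ on $[p_0,p_0+\delta]$. For almost every such $p$, equality in (3) requires $\gamma(p)>0$ and $\ell(p)<F(\alpha(p))$. Since $S(p)\ge S(p_0)-\delta$, we get $\sigma(p)=\ell(p)-S(p)<p_0$.

It follows that $S$ has no jump at $p_0$ and is nonincreasing just to its right. As $\beta$ is upper semicontinuous, $\{S>\beta\}$ is open, and $S$ is nonincreasing on each component. It is Lipschitz there because $r$ is nondecreasing. Solving (3) for $\gamma=-S'$ gives the formula. ∎

### A.5 Proof of Theorem 3

Let $H\in\mathcal D$, and suppose that $H'\in\mathcal H$ dominates $H$ and differs from it. Take an obedient outcome for $H'$ and lower its actions until their marginal is $H$. The result is upper obedient and has a strictly positive total score. This contradicts Lemma A.2. The same lemma gives the uniqueness claim.

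Next, take any $H\in\mathcal H$ and a solution $S$ that clears. Let $\hat\alpha(p)$ be the statistic of $G^p$. Almost everywhere, $\hat\alpha\ge\alpha$, with equality where $S>0$.

If $S(p)=0$, then $G^p=\delta_{\xi(p)}$, earlier pools use lower ranks, and later pools use higher ranks. So $\hat\alpha$ is nondecreasing outside a null set. Apply Lemma A.1(d) with $\hat\alpha$ in place of $\alpha$. It shows that the distribution of $\hat\alpha$ belongs to $\mathcal D$, and this distribution dominates $H$. In particular, every undominated $H$ lies in $\mathcal D$.

By the mirror argument, $H$ also dominates a member of $\mathcal P$. The formula for $\mathcal H$ now follows from Theorem 1. ∎

### A.6 Proof of Theorem 4

We first record two facts about an obedient, single-dipped measure, after discarding a null set of actions.

*Fact 1. Only countably many $G_a$ have three or more support points.* Fix three disjoint open intervals with rational endpoints. If the supports of $G_a$ and $G_b$ meet all three and $a<b$, then $G_b(I_a)>0$. So each such triple accounts for at most one action.

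*Fact 2. Outside a countable set of states, $x\in\operatorname{supp}G_a\cap\operatorname{supp}G_b$ and $a<b$ imply $a=x$.* If $G_a$ is degenerate, then $a=x$. Otherwise, choose a rational $t\in(a,b)$. The support of $G_b$ avoids the open set $O_t\supseteq I_a$ from Lemma A.2, while $x$ lies in the closure of $I_a$. So $x$ is an endpoint of a component of $O_t$. There are countably many such points.

Since $F$ is atomless, almost every state is therefore sent either to one action, or to two actions of which the lower equals the state.

*Sufficiency.* Let $\pi$ satisfy conditions 1 and 2. By obedience, its action exceeds $c$ exactly when its state does. Let $\pi'$ be any obedient outcome inducing $H$. The part of $\pi'$ with $a>c$ has a state marginal dominated by $F|_{(c,1]}$. By Lemma A.2, it equals the corresponding part of $\pi$. The mirror argument applies to $a\le c$, so $\pi'=\pi$.

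Suppose $H=(H_1+H_2)/2$, where $H_i$ is induced by an obedient outcome $\pi_i$. Then $(\pi_1+\pi_2)/2=\pi$. So $\pi_1$ has a bounded density $\theta$ with respect to $\pi$, and almost surely
$$\int\theta(a,x)\,\pi(da\mid x)=1,\qquad\int\theta(a,x)\,u(a,x)\,G_a(dx)=0.$$

Consider the part above $c$. The first equality gives $\theta=1$ wherever the state determines the action. By Fact 2, this includes $\{x>a\}$. By condition 2, it includes the atoms of $H$.

By Fact 1, almost every other action has either $G_a=\delta_a$ or two support points $x_1<a<x_2$. In the latter case $\theta(a,x_2)=1$, so the second equality gives $\theta(a,x_1)=1$. Thus $\theta=1$ off the diagonal $\{a=x\}$, and the first equality gives $\theta=1$ on it. The part below $c$ is symmetric. Hence $\pi_1=\pi$, and $H$ is extreme.

*Necessity of condition 1.* Let $H$ be extreme, and let $\pi$ be an obedient outcome inducing it. Take a solution $S$ that clears, and let $e(p)$ be the left side of (3). Let $p^+$ be the essential supremum of $\{p:e(p)>0\}$, or zero if this set is null.

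Almost everywhere, $e(p)>0$ implies $S(p)=0$. By Lemma A.1, the pools above $p^+$ therefore use exactly the ranks above $p^+$, and they are obedient and single-dipped. Lemma A.2 shows that they generate the restriction of $\pi$ to $\{x>\xi(p^+)\}$.

The mirror equation gives a number $p^-$ with the corresponding property. The restriction of $\pi$ to $\{x\le\xi(p^-)\}$ is obedient and single-peaked, and its actions are those of the pools below $p^-$.

If $p^+\le p^-$, condition 1 holds with $c=\xi(p^-)$. The same is true if $\alpha$ is constant on $(p^-,p^+)$, since the middle states then form one posterior lying below the single-dipped part. In the remaining case, $\alpha$ is nonconstant on $J=(p^-+\varepsilon,p^+-\varepsilon)$ for some $\varepsilon>0$. We show that $H$ is then not extreme.

Choose a set $W\subseteq(p^+-\varepsilon,p^+)$ of positive measure on which $S=0$ and $e$ is bounded away from zero. Almost every pool in $W$ holds a state strictly above all states held by pools in $J$. Exchange a small mass between these two groups, taking proportionally from each pool. Every pool in $J$ gains strictly, and the pools in $W$ keep a positive score. We thus obtain pools that average to $F$, have nonnegative scores, and have strictly positive scores on $J$. The mirror construction gives a second family, with nonpositive scores that are strictly negative on $J$.

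Choose $E_1,E_2\subseteq J$ of equal positive measure such that all actions on $E_1$ are below all actions on $E_2$. We may also require that the scores in both families be bounded away from zero on $E_1\cup E_2$. Let $\eta_i$ be the image under $\alpha$ of Lebesgue measure on $E_i$.

In either family, take a fraction $\lambda$ of each pool in $E_2$ and spread it evenly over the pools in $E_1$. For small $\lambda$, all scores keep their signs. The same is true with $E_1$ and $E_2$ interchanged. So both distributions $H\pm\lambda(\eta_1-\eta_2)$ are upper and lower feasible. By Theorem 1 they lie in $\mathcal H$, a contradiction.

*Necessity of condition 2.* Suppose $a$ is an atom and $k(x):=\pi(\{a\}\mid x)\in(0,1)$ on a set of positive $F$-measure. By Fact 2 or its mirror, almost every such state is sent to the action $x$ with the remaining probability.

Since $F$ is atomless, there is a function $\varphi$, not zero almost everywhere, with
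$$|\varphi|\le\min\{k,1-k\}\qquad\text{and}\qquad\int\varphi(x)\,u(a,x)\,F(dx)=0.$$
In state $x$, move probability $\pm\varphi(x)$ from action $a$ to action $x$. Both resulting outcomes are obedient. Their action marginals are distinct and average to $H$, a contradiction. ∎

### A.7 Proof of Proposition 2

We first construct rank intervals $J_1\subset\dots\subset J_n=[0,1]$, each in the interior of the next. With $J_0=\emptyset$, the rings $J_k\setminus J_{k-1}$ will have statistics $a_1<\dots<a_n$.

Start with $[0,1]$. If the current innermost interval has statistic $a$, choose an interval in its interior with the same statistic, and slide it slightly down. Its statistic falls slightly below $a$, and that of the new ring rises slightly above $a$. Repeat until there are $n$ intervals. Note that $a_1$ is below the statistic of $F$, and that $a_n<1$. Let $h^0$ be the vector of ring masses.

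For a weight vector $h$, split $F$ into parts of masses $h_1,\dots,h_n$ so that part $k$ has a nonnegative total score for $a_k$ whenever $k<n$. Let $\Psi(h)$ be the largest total score that the last part can then have for $a_n$. The function $\Psi$ is concave on its convex domain, and $\Psi\ge0$ on $P$.

For $h$ near $h^0$, the exchange in A.2 shows that $\Psi(h)$ is the score of the ranks left after the first $n-1$ slabs. By the implicit function theorem, those slabs are nested rings whose endpoints are continuously differentiable in $h$. The theorem applies because sliding a ring changes its score at rate $u(a_k,\xi(\max J_k))-u(a_k,\xi(\min J_k))>0$. Hence $\Psi$ is continuously differentiable near $h^0$.

We have $\Psi(h^0)=0$. Giving the top ranks to $a_n$ shows that $\Psi(1-\varepsilon,0,\dots,0,\varepsilon)>0$ for small $\varepsilon$. By concavity, $\nabla\Psi(h^0)\ne0$, where the gradient is taken within the simplex. So the zero set $Z$ of $\Psi$ in a small ball around $h^0$ is a $C^1$ hypersurface of dimension $n-2$. Each point of $Z$ is induced by nested rings and is extreme by Theorem 4. In particular, $Z$ contains no line segment.

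At $h\in Z$, the inequality $\nabla\Psi(h)\cdot(h'-h)\ge0$ holds for all $h'\in P$, by concavity. Any valid inequality that binds at $h$ must be tangent to $Z\subseteq P$, so it is this inequality or its reverse. The reverse is not valid, since $Z$ is not contained in a hyperplane. Thus the inequality is indispensable.

Suppose two distinct points of $Z$ had the same unit normal. Both minimize the same linear function on $P$, so they lie on the same tangent hyperplane, where $\Psi\le0$. Their midpoint is in $P$, so it is in $Z$. This contradicts extremality. The map from $Z$ to unit normals is therefore continuous and injective. By invariance of domain, its image is open in the sphere. ∎

### A.8 Proofs of the Corollaries

For a regular score, $H$ is upper feasible exactly when some member of $\mathcal H$ dominates it. Indeed, in an upper obedient outcome one can raise each action to the statistic of its posterior. Corollary 1 therefore follows from Theorems 1, 2, and 3. Corollary 2 follows from Theorem 4.

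In Corollary 3, necessity follows from Proposition 1, since the score is nonincreasing in the action. For sufficiency, apply the argument in A.1 to the finite set of labels $k$, with weights $\theta_k$ and scores $u(z_k,\cdot)\le u(z_{k-1},\cdot)$ in the roles of $u^-\le u^+$. It gives beliefs $G_k$ with $\sum_k\theta_kG_k=F$ and
$$\int u(z_k,x)\,G_k(dx)\le0\le\int u(z_{k-1},x)\,G_k(dx)\qquad\text{whenever }\theta_k>0.$$
By the intermediate value theorem, each such $G_k$ has a statistic in $[z_{k-1},z_k]$. ∎
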